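\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\ent}{\mathrm{Ent}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Orlicz-Sobolev inequalities and a sharp Liouville theorem\\ for Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that one Gibbs measure of a finite range spin system satisfies an Orlicz-Sobolev inequality of index $\beta\in[0,1)$. We prove that the relative entropy of any other Gibbs measure in a box of side $L$ is at least of order $L^{2/(1-\beta)}$, and that this order is attained for every $\beta\in(0,1)$. For bounded interactions on $\dZ^d$, any inequality stronger than that of index $(d-3)/(d-1)$ therefore forces uniqueness and weak mixing. In dimension three every superlinear Young function is enough. For ferromagnets with sub-Gaussian spins such an inequality improves itself to the one satisfied by the product measure.
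\end{abstract}

\section{Introduction}

Coercive inequalities entered statistical mechanics as a way of ruling out phase transitions. For compact spins, the logarithmic Sobolev inequality for a single infinite volume Gibbs measure implies that there is no other one. When it holds uniformly in volumes and boundary conditions, it is equivalent to strong mixing; see \cite{SZ,GZ}.

Spins distributed according to
$$
d\mu_\alpha(s)=Z_\alpha^{-1}e^{-|s|^\alpha}ds,\qquad \alpha\in(1,2),
$$
fall outside this theory, because the logarithmic Sobolev inequality already fails at one site. Write $\cE(f)=\mu(|\nabla f|^2)$. Two substitutes are the Lata{\l}a-Oleszkiewicz inequality \cite{LO}
\begin{equation}\tag*{(L-O)$_\beta$}
\|f\|_2^2-\|f\|_p^2\le C(2-p)^\beta\,\cE(f),\qquad p\in[1,2),
\end{equation}
and the Orlicz-Sobolev inequality of Roberto and Zegarli\'nski \cite{RZ}
\begin{equation}\tag*{(O-S)}
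\|(f-\mu(f))^2\|_\Phi\le C\,\cE(f),
\end{equation}
where $\|\cdot\|_\Phi$ is the Luxemburg norm of a finite Young function $\Phi$. We write (O-S)$_\beta$ when $\Phi=\Phi_\beta$, with $\Phi_\beta(x)=|x|\log^\beta(1+|x|)$. We write (O-S)$_{\beta+}$ when (O-S) holds for some $\Phi$ such that $\Phi/\Phi_\beta\to\infty$ at infinity, however slowly. The index $\beta=0$ corresponds to the Poincar\'e inequality and $\beta=1$ to the logarithmic Sobolev inequality. By \cite[Corollary 5]{RZ}, (L-O)$_\beta$ and (O-S)$_\beta$ are equivalent, with constants independent of the dimension. Products of $\mu_\alpha$ satisfy them with $\beta=2(1-1/\alpha)$, and \cite{RZ} extends this to Gibbs measures under a strong mixing condition.

This paper is about the opposite implication. What does an inequality weaker than the logarithmic Sobolev one, known for only one Gibbs measure, say about the other Gibbs measures?

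The closest earlier work we know is due to Zitt \cite{Zitt}. Following Royer \cite{Royer}, he used the Langevin dynamics to deduce uniqueness from Beckner-type inequalities that hold uniformly in a sequence of boxes, with an index close enough to $1$. Droplet heuristics suggest where the true limit lies. In a pure phase, a droplet of the other phase of diameter $L$ has probability $e^{-cL^{d-1}}$ and should live for a time $L^2$. This is incompatible with any index larger than
$$
\beta_d=\frac{d-3}{d-1}.
$$
See Huse and Fisher \cite{HF}, the test function bounds of Bodineau and Martinelli \cite{BM} for the Ising model, and the discussion in \cite{Zitt}.

\medskip

In Section 2 we prove a Liouville theorem, with no assumption of translation invariance, convexity or weak coupling. If a Gibbs measure $\mu$ satisfies (O-S)$_\beta$ and $\nu\ne\mu$ is another Gibbs measure, then their relative entropy in $\Lambda_L=[-L,L]^d\cap\dZ^d$ obeys
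$$
H_{\Lambda_L}(\nu|\mu)\ge c\,L^{2/(1-\beta)}\qquad\text{for all large }L .
$$
The proof uses no semi-group. We reveal the spins along a first passage percolation, and we apply (O-S) to the area under the graph of the log-likelihood ratio of $\nu$ and $\mu$.

In Section 3 we show that this bound is optimal. For every $\beta\in(0,1)$ and every $d$ it is attained by a translation invariant nearest neighbour model.

In Section 4 we deduce that the droplet obstruction is present in every model with bounded interactions: (O-S)$_{\beta_d+}$ implies uniqueness and weak mixing. For $d=3$ this covers every Orlicz-Sobolev inequality with a superlinear $\Phi$. For $d\le2$ the Poincar\'e inequality suffices. The examples of Section 3 have unbounded interactions, and we do not prove that $\beta_d$ is optimal among bounded ones.

In Section 5 we return from weak mixing to the inequality in the ferromagnetic case. For spins distributed according to $\mu_\alpha$ and $d\le 3$, for instance, weak mixing, (O-S) with some superlinear $\Phi$, and (O-S)$_{2(1-1/\alpha)}$ are all equivalent. The two consequences of (O-S) used in Section 2 are proved in the Appendix.

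\section{A Liouville theorem}

We use the supremum distance on $\dZ^d$ and denote by $D^{+r}$ the $r$-neighbourhood of a set $D$. On $\dR^{\dZ^d}$ consider the formal Hamiltonian
\begin{equation}\label{eq:ham}
\sum_x U_x(\phi_x)+\sum_X W_X(\phi)+\sum_{\{x,y\}}g_{xy}(\phi_x)\,g_{yx}(\phi_y).
\end{equation}
The last two sums run over sets of diameter at most $R$, and $W_X$ depends only on the spins in $X$. The functions $W_X$ and $g_{xy}$ are $\mathcal C^1$, with all first derivatives bounded by a constant $B$. The $U_x$ are continuous, and the finite volume partition functions $\mathcal Z_\Lambda(\omega)$ are finite. Quadratic couplings are included.

We write $\mu_\Lambda^\omega$ for the finite volume measures and $E_\Lambda f(\omega)=\mu^\omega_\Lambda(f)$. A probability measure $\nu$ is \emph{Gibbs in $\Lambda$} if $\nu E_\Lambda=\nu$. It is a Gibbs measure if this holds for all finite $\Lambda$. The relative entropy and the total variation distance of the marginals on $\Lambda$ are $H_\Lambda(\nu|\mu)$ and $\|\nu-\mu\|_\Lambda\in[0,1]$.

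Functional inequalities are required for bounded Lipschitz functions of finitely many spins. Whenever $\mu$ is assumed to satisfy (O-S), we also assume that its finite dimensional marginals have locally bounded densities. This is automatic if all $g_{xy}$ vanish. These densities are always locally bounded away from zero. Cutoff and mollification therefore extend the inequalities to bounded functions of finitely many spins with a weak gradient in $\mathbb L_2(\mu)$.

\begin{theorem}\label{th:liouville}
Let $\beta\in[0,1)$ and $\gamma=2/(1-\beta)$. Let $\mu$ be a Gibbs measure satisfying {\rm (O-S)}$_\beta$. Then every Gibbs measure $\nu\ne\mu$ satisfies
$$
\liminf_{L\to\infty}L^{-\gamma}H_{\Lambda_L}(\nu|\mu)>0 .
$$
If $\mu$ satisfies {\rm (O-S)}$_{\beta+}$, the limit is $+\infty$.
\end{theorem}

Let $\varpi$ be the law of finitely many independent Brownian motions, equipped with the Cameron-Martin gradient, and let $m=\mu\otimes\varpi$. By Lemma \ref{lem:fk} in the Appendix, $m$ satisfies a Poincar\'e inequality with a constant $C_P$, and there are $a,s_0>0$ such that
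\begin{equation}\label{eq:fk}
m(|\nabla f|^2)\ge a\log^\beta(1/s)\,m(f^2)\qquad\text{whenever } m(f\ne0)\le s\le s_0 .
\end{equation}
The constants do not depend on the number of Brownian motions. Under (O-S)$_{\beta+}$ one can take $a$ arbitrarily large, by decreasing $s_0$. Theorem \ref{th:liouville} thus follows from the next statement, applied to a fixed set $\Delta$ on which $\nu$ and $\mu$ differ.

\begin{proposition}\label{prop:main}
Let $\mu$ be as above and $\delta\in(0,1)$. There are $c=c(\delta,\beta,d,R,B)>0$ and $r_0$, which depends also on $a,s_0,C_P$, with the following property. Let $\Lambda$ be finite and $\Delta^{+r}\subset\Lambda$, where $r\ge r_0(1+\log|\Delta|)$. If $\nu$ is Gibbs in $\Lambda$ and $\|\nu-\mu\|_\Delta\ge\delta$, then
$$
H_\Lambda(\nu|\mu)\ge c\,(ar^2)^{1/(1-\beta)}-1 .
$$
\end{proposition}

\subsection*{An exploration process}

Let $(\tau_x)$ be independent and uniform on $[0,1]$. We define a growing set $A_t$ with $A_0=\Delta$. If a site $x$ enters the set at time $t_x$, then its clock rings at time $t_x+\tau_x$, and at that time all of $N(x)=x+\Lambda_R$ is added. Everything is stopped at the first time $\sigma$ at which $A_t$ contains a site $x$ with $N(x)\not\subset\Lambda$. The time $\sigma$ is bounded, it depends only on the clocks, and $A_\sigma\subset\Lambda$.

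The spins in $A_t$ are observed exactly. An ordered pair $e=(x,y)$ with $|x-y|\le R$ is \emph{active} at time $t$ if $x\in A_t$ and $y\notin A_t$. This lasts at most one unit of time. While $e$ is active we observe
$$
Y_e(t)=(t-t_x)\,g_{yx}(\phi_y)+w_e(t-t_x),
$$
where the $w_e$ are independent Brownian motions. Let $\cF_t$ be the filtration generated by the rings and by all these observations.

Let $P$ and $Q$ be the laws of the independent triple $(\phi,\tau,w)$ when $\phi$ has law $\mu$ and $\nu$ respectively. The marginals of $\mu$ and $\nu$ on $\Lambda$ are equivalent, so we can set
$$
F_t=\frac{dQ}{dP}\Big|_{\cF_t},\qquad Z_t=\log F_t,\qquad
\delta_t(h)=\E_Q[h\,|\,\cF_t]-\E_P[h\,|\,\cF_t].
$$
The function $b_x=\sum_{X\ni x}\partial_xW_X$ is bounded and depends only on the spins in $N(x)$. Define
$$
q_t=\sum_{x\in A_t}\delta_t(b_x)^2+\sum_{(x,y)\text{ active}}\delta_t\big(g_{yx}(\phi_y)\big)^2,
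\qquad
K=\int_0^\sigma q_t\,\ind_{\{Z_t\ge0\}}\,dt .
$$
The exploration is arranged so that $q_t$ bounds the squared gradient of $Z_t$ from above, and the rate at which information arrives from below. In the next two lemmas the constants depend only on $d,R,B$.

\begin{lemma}\label{lem:grad}
Fix the clocks, let $\theta,M>0$, and consider
$f=\int_0^\sigma\min\{(Z_t-\theta)_+,M\}\,dt$ as a function of $(\phi,w)$. Then $|\nabla f|^2\le CK$.
\end{lemma}

\begin{proof}
Fix $t\in(0,\sigma)$ which is not the time of a ring, and put $A=A_t$. Let $I_A$ be the sum of the terms in the last two sums of \eqref{eq:ham} that involve $A$. Both measures are Gibbs in $A$. Hence $F_t=\rho_\nu/\rho_\mu$, where
$$
\rho_\nu(\phi_A,Y)=\int\exp\Big(-I_A(\phi_A,\omega)+\sum_{e=(x,y)\text{ active}}\big[Y_e\,g_{yx}(\omega_y)-\tfrac{t-t_x}{2}\,g_{yx}(\omega_y)^2\big]\Big)\frac{\nu(d\omega)}{\mathcal Z_A(\omega)} .
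$$
The single site potentials and the observations of pairs that are no longer active have cancelled. Locally uniformly in $\phi_A$, the ratio $e^{-I_A}/\mathcal Z_A$ grows at most exponentially in the variables $g_{yx}(\omega_y)$. The Gaussian factors thus allow us to differentiate under the integral, and
$$
\frac{\partial Z_t}{\partial Y_{(x,y)}}=\delta_t(g_{yx}),\qquad
\frac{\partial Z_t}{\partial\phi_x}=-\delta_t(b_x)-\sum_{y:\,(x,y)\text{ active}}g_{xy}'(\phi_x)\,\delta_t(g_{yx})\quad(x\in A).
$$
The spins outside $A$ and the Brownian motions enter only through the $Y_e(t)$, whose derivatives are bounded because $t-t_x\le1$. Therefore $|\nabla Z_t|^2\le Cq_t$.

The derivative of $Z_t$ in $\phi_y$ vanishes before $A_t$ meets $N(y)$, and also after $N(y)\subset A_t$. At most two units of time separate these events. The derivative in $w_e$ vanishes unless $e$ is active. The result follows from the Cauchy-Schwarz inequality in $t$, applied to each variable separately.
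\end{proof}

The second lemma is a computation of the Hellinger process of the pair $(P,Q)$, in the sense of \cite[Chapter IV]{JS}. Its Brownian part is the filtering equation familiar from stochastic localization \cite{Eldan}.

\begin{lemma}\label{lem:hell}
There is $c>0$ such that $\E_P\,e^{cK}\le2$.
\end{lemma}

\begin{proof}
Between rings, It\^o's formula gives $dF_t=F_t\sum_e\delta_t(g_{yx})\,d\widetilde w_e$. The sum runs over the active pairs, and $d\widetilde w_e=dY_e-\E_P[g_{yx}|\cF_t]\,dt$ are the innovations under $P$. This contributes $-\frac18\sqrt{F_t}\sum_e\delta_t(g_{yx})^2$ to the drift of $\sqrt{F_t}$.

Let $x\in A_t$ be a site whose clock has not rung. It rings at rate $1/(1-t+t_x)\ge1$, independently of the unobserved spins. When it rings, $F_t$ is multiplied by the likelihood ratio of the conditional laws of $\phi_{N(x)}$ under $Q$ and $P$. If $v$ is the total variation distance between these laws, the square root of the ratio has conditional $P$-mean at most $\sqrt{1-v^2}\le1-v^2/2$. Moreover $|\delta_t(b_x)|\le2\|b_x\|_\infty v$. If the clock of $x$ has already rung, then $\delta_t(b_x)=0$.

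It follows that, for some $c_1>0$,
$$
S_t=\sqrt{F_t}\,\exp\Big(c_1\int_0^tq_s\,ds\Big)
$$
is a nonnegative local supermartingale under $P$, with $\E_PS_0\le1$. If $K>u$, there is a time $t$ at which $Z_t\ge0$ and $\int_0^tq_s\,ds\ge u$. Hence $P(K>u)\le P(\sup_tS_t\ge e^{c_1u})\le e^{-c_1u}$, and $c=c_1/2$ works.
\end{proof}

In particular, for almost all clocks, the integral in Lemma \ref{lem:grad} converges in the Sobolev norm of $m$.

\subsection*{Proof of Proposition \ref{prop:main}}

Put $\theta=\delta/6$, $\eta=(3-\beta)/2$ and
$$
f_t=\int_0^t(Z_s-\theta)_+\,ds .
$$

\emph{Step 1: the tail of $f_\sigma$ under $P$.} Given the clocks, $F_t$ is still a martingale of mean one. Doob's inequality gives $m(f_\sigma>0)\le e^{-\theta}$. By Lemma \ref{lem:hell}, $m(e^{cK})\le e^n$ outside a set of clocks of probability $2e^{-n}$. We apply Lemma \ref{lem:tail} of the Appendix to the functions of Lemma \ref{lem:grad} and let $M\to\infty$. This gives
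\begin{equation}\label{eq:tail}
P(f_\sigma>\lambda n^\eta)\le3e^{-n}\qquad\text{for all integers }n\ge n_0,
\end{equation}
where $\lambda=C(d,R,B)/\sqrt a$.

\emph{Step 2: change of measure.} Let $T_n$ be the infimum of the times $t<\sigma$ at which $f_t>\lambda n^\eta$ and $Z_t<n/2$. On $\{T_n<\sigma\}$ we have $F_{T_n}\le e^{n/2}$, by right continuity. So \eqref{eq:tail} gives $Q(T_n<\sigma)\le3e^{-n/2}$.

Put $p=\frac\delta2(1-e^{-\theta})$ and choose $n_1\ge n_0$ with $\sum_{n\ge n_1}3e^{-n/2}\le p/4$. Outside an event of $Q$-probability $p/4$, every $t<\sigma$ satisfies
\begin{equation}\label{eq:ode}
f_t>\lambda n_1^\eta\quad\Longrightarrow\quad Z_t\ge\tfrac14\,(f_t/\lambda)^{1/\eta}.
\end{equation}

\emph{Step 3: the likelihood ratio stays away from one.} Since $\E_Q(1-1/F_0)_+\ge\delta$, we have $Q(Z_0\ge3\theta)\ge\delta/2$. The process $1/F_t$ is a martingale under $Q$. By Doob's inequality, with $Q$-probability at least $p$,
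\begin{equation}\label{eq:stay}
Z_t\ge2\theta\qquad\text{for all }t\le\sigma .
\end{equation}

\emph{Step 4: the exploration lasts long enough.} Let $k=\lfloor r/R\rfloor-1$. If $\sigma\le T$, there is a chain of $k$ distinct sites, starting in $\Delta$ and with steps at most $R$, whose clocks add up to at most $T$. This has probability at most $|\Delta|\,((2R+1)^dT)^k/k!$. For $T=c_2r$, with $c_2=c_2(d,R)$ small, this is at most $|\Delta|e^{-k}$. It is less than $p/4$ if $r_0$ is large.

\emph{Step 5: conclusion.} With $Q$-probability at least $p/2$ we have \eqref{eq:ode}, \eqref{eq:stay} and $\sigma>T$. On this event $f_t'\ge\max(\theta,Z_t/2)$. After the time $t_1=\lambda n_1^\eta/\theta$, the function $y_t=f_t/\lambda$ therefore satisfies
$$
y_t'\ge \frac{y_t^{1/\eta}}{8\lambda}.
$$
Take $r_0$ so large that $T\ge2t_1$. Integration gives $y_T^{1-1/\eta}\ge c(\beta)T/\lambda$. Since $1/(\eta-1)=\gamma$, \eqref{eq:ode} yields $Z_T\ge c(\beta)(T/\lambda)^\gamma$.

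Finally, all observations are functions of $(\phi_\Lambda,\tau,w)$, and $\E_Q(Z_{T\wedge\sigma})_-\le1$. Hence
$$
H_\Lambda(\nu|\mu)\ge\E_QZ_{T\wedge\sigma}\ge\frac p2\,c(\beta)\Big(\frac{c_2r}{\lambda}\Big)^\gamma-1 ,
$$
which is the required bound. \qed

\begin{remark}
The log-likelihood ratio of two Gibbs measures in a box has a gradient only at the boundary of the box. Averaging over nested boxes to exploit such boundary terms goes back to Holley and Stroock \cite{HS}. Lemma \ref{lem:hell} bounds these terms, summed over all the explored sets, by the information they carry and not by their number. This is what produces the exponent $2/(1-\beta)$.
\end{remark}

\section{Sharpness of the exponent}

\begin{theorem}\label{th:sharp}
Let $\beta\in(0,1)$, $\gamma=2/(1-\beta)$ and $d\ge1$. There is a smooth, translation invariant, nearest neighbour Hamiltonian of the form \eqref{eq:ham} with two distinct Gibbs measures $\mu$ and $\nu$, such that $\mu$ satisfies {\rm (O-S)}$_\beta$ and
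$$
H_{\Lambda_L}(\nu|\mu)\le CL^\gamma\qquad\text{for all }L\ge1 .
$$
\end{theorem}

It is enough to treat $d=1$. In higher dimension we place independent copies on parallel lines and let $\nu$ differ from $\mu$ on one line only. The inequality (L-O)$_\beta$ passes to products \cite{LO}.

Let $\kappa=(1+\beta)/(3-\beta)\in(\frac13,1)$, so that $\gamma=(1+\kappa)/(1-\kappa)$. With $\la s\ra=\sqrt{1+s^2}$, define
$$
\chi(s)=\tfrac12\,s\la s\ra^{\kappa-1},\qquad\psi(s)=s-\chi(s).
$$
One has
\begin{equation}\label{eq:chi}
\tfrac\kappa2\la s\ra^{\kappa-1}\le\chi'(s)\le\tfrac12\la s\ra^{\kappa-1},\qquad|\chi''(s)|\le C\la s\ra^{\kappa-2}.
\end{equation}
In particular $\frac12\le\psi'<1$. We take the Hamiltonian $\frac12\sum_x(\phi_{x+1}-\psi(\phi_x))^2$, whose pair interaction is $-\psi(\phi_x)\phi_{x+1}$. Let $(G_x)$ be independent standard Gaussian variables. The law of any Markov chain indexed by $\dZ$ with the transitions
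\begin{equation}\label{eq:chain}
\phi_{x+1}=\psi(\phi_x)+G_{x+1}
\end{equation}
is a Gibbs measure.

\subsection*{The stationary measure}

The function $\ell(s)=\la s\ra^{1+\kappa}$ has $\ell'=2(1+\kappa)\chi$ and $\ell''\le2$. Thus
$$
\ell(\psi(s)+G)\le\ell(s)-\chi(s)^2+2\kappa\chi(s)G+G^2 ,
$$
and for small $c>0$ we get $\E e^{c\ell(\psi(s)+G)}\le\frac12e^{c\ell(s)}+C$. The chain started at $0$ therefore satisfies $\sup_x\E e^{c\ell(\phi_x)}<\infty$. It converges in total variation to the unique invariant law $\pi$ \cite{MT}, which has a bounded density. Let $\mu$ be the law of the stationary chain.

\begin{lemma}
The measure $\mu$ satisfies {\rm (L-O)}$_\beta$, and hence {\rm (O-S)}$_\beta$.
\end{lemma}

\begin{proof}
It suffices to consider finite stretches of the chain started at $0$, with a constant independent of their length. Such a chain is a function of finitely many $G_x$. Its Jacobian is
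$$
J_{yx}=\frac{\partial\phi_y}{\partial G_x}=\prod_{x\le k<y}\psi'(\phi_k)\quad(y\ge x),\qquad J_{yx}=0\quad(y<x).
$$
The variables $r_k=\la\phi_k\ra^{1-\kappa}$ satisfy $\|r_k\|_j\le Cj^{1/\gamma}$ for all $j\ge1$. Let $n=y-x\ge1$ and let $\bar r$ be the average of $r_k$ over $x\le k<y$. By \eqref{eq:chi} and Jensen's inequality,
$$
J_{yx}\le\exp\Big(-\frac\kappa2\sum_k\frac1{r_k}\Big)\le e^{-\kappa n/(2\bar r)}\le C\,\frac{\bar r^2}{n^2}.
$$
So $\|J_{yx}\|_j\le\min(1,Cj^{2/\gamma}n^{-2})$, and the sum of these bounds over $n$ is at most $Cj^{1/\gamma}$.

The Cauchy-Schwarz inequality gives, for every vector $\xi$,
$$
|J\xi|^2\le\sum_xv_x\xi_x^2,\qquad v_x=\sum_yJ_{yx}\sum_{x'}J_{yx'}.
$$
By the preceding estimate $\|v_x\|_j\le Cj^{2/\gamma}=Cj^{1-\beta}$. Hence $\E\exp(c\,v_x^{1/(1-\beta)})\le2$ for some $c>0$.

Let $\mathcal N\ge0$ be the Ornstein-Uhlenbeck number operator. The entropy inequality and the Gaussian logarithmic Sobolev inequality \cite{Gross} give $v_x^{1/(1-\beta)}\le C(1+\mathcal N)$ in the sense of quadratic forms. Since $t\mapsto t^{1-\beta}$ is operator monotone, $v_x\le C(1+\mathcal N)^{1-\beta}$.

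Write $f(\phi)=F(G)$, so that $\nabla F=J^T\nabla f$. For any polynomial vector field $\xi(G)$,
$$
(\E\,\nabla F\cdot\xi)^2\le\cE(f)\,\E|J\xi|^2\le C\,\cE(f)\sum_x\E\big[\xi_x(1+\mathcal N)^{1-\beta}\xi_x\big].
$$
Let $F=\sum_kF_k$ be the Hermite expansion. By duality,
$$
\sum_{k\ge1}k^\beta\|F_k\|_2^2=\sum_x\E\big[\partial_xF\,(1+\mathcal N)^{\beta-1}\partial_xF\big]\le C\,\cE(f).
$$
We finish as in \cite{Beckner}. Nelson's hypercontractive estimate reads $\|F\|_p^2\ge\sum_k(p-1)^k\|F_k\|_2^2$, and
$1-(p-1)^k\le\min\{1,k(2-p)\}\le k^\beta(2-p)^\beta$.
\end{proof}

\subsection*{A second Gibbs measure}

We construct a solution of \eqref{eq:chain} that comes down from infinity. Let $a_0=1$, $a_{n+1}=\psi^{-1}(a_n)$ and $d_n=a_{n+1}-a_n=\chi(a_{n+1})$. Then $a_n\asymp n^{1/(1-\kappa)}$ and $d_n^2\asymp n^{\gamma-1}$.

Start \eqref{eq:chain} from $a_N$ at time $-N$, call the solution $\phi^N$, and put $\varepsilon_n=(\phi^N_{-n}-a_n)/d_n$. We have $d_n=\psi'(s)d_{n+1}$ for some $s\in[a_{n+1},a_{n+2}]$. By \eqref{eq:chi}, $\psi'$ varies by $O(n^{-2})$ within distance $d_{n+1}$ of $a_{n+1}$. Hence, for large $n$,
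$$
|\varepsilon_{n+1}|\le1\quad\Longrightarrow\quad\big|\varepsilon_n-\varepsilon_{n+1}-G_{-n}/d_n\big|\le C_0n^{-2}.
$$
As $\gamma>2$, the series $M_n=\sum_{k\ge n}G_{-k}/d_k$ converges and has variance $O(n^{2-\gamma})$. Fix $n_0$ so large that the implication holds for $n\ge n_0$ and $\sum_{n\ge n_0}C_0n^{-2}\le\frac12$. Let $n_*$ be the least $n\ge n_0$ with $\sup_{k\ge n}|M_k|\le\frac14$. Then $\mathbb P(n_*>n)\le C\exp(-cn^{\gamma-2})$, so $n_*$ has moments of all orders. By downward induction, $|\varepsilon_n|\le1$ for $n_*\le n\le N$.

Consequently $\phi_x=\limsup_N\phi^N_x$ is finite. It is a function of $(G_y)_{y\le x}$, and it solves \eqref{eq:chain} because $\psi$ is continuous and increasing. Its law $\nu$ is a Gibbs measure. We have $\nu\ne\mu$, since $\phi_{-n}\to\infty$. Also $|\psi(s)|\le|s|$, so that
$$
|\phi_{-n}|\le2a_n+2a_{n_*}+\sum_{k\le n_*}|G_{-k}|,\qquad\text{and hence}\qquad\E\phi_{-n}^2\le Cn^{2/(1-\kappa)}\quad(n\ge1).
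$$

It remains to bound the entropy. Let $\zeta$ have law $\pi$ and be independent of $G$. For $x\ge-2L$ put
$$
\phi_x'=\phi_x+u_x,\qquad u_x=\frac{(-L-x)_+}{L}\,(\zeta-\phi_{-2L}).
$$
Then $\phi'_{-2L}=\zeta$, and $\phi'=\phi$ from time $-L$ on. Moreover $\phi'_{x+1}=\psi(\phi'_x)+G_{x+1}+h_x$, where
$$
h_x=u_{x+1}-u_x+\chi(\phi_x+u_x)-\chi(\phi_x)
$$
is determined by $\zeta$ and $(G_y)_{y\le x}$, and vanishes for $x\ge-L$. By \eqref{eq:chi}, $\chi$ is $\kappa$-H\"older. The chain rule and the convexity of relative entropy now give
$$
H_{\Lambda_L}(\nu|\mu)\le\frac12\sum_x\E h_x^2\le CL\big(L^{2/(1-\kappa)-2}+L^{2\kappa/(1-\kappa)}\big)\le C'L^\gamma .
$$
This proves Theorem \ref{th:sharp}. \qed

\section{Uniqueness and weak mixing}

We say that a Gibbs measure satisfies condition (H$_d$) if $d\ge3$ and it satisfies (O-S)$_{\beta_d+}$, or if $d\le2$ and it satisfies the Poincar\'e inequality. We call the interaction \emph{bounded} if all $g_{xy}$ vanish and $|W_X|\le B$.

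\begin{theorem}\label{th:unique}
Suppose that a Gibbs measure $\mu$ satisfies {\rm (H$_d$)}.

\noindent $(i)$ If $\sup_x\mu(\phi_x^2)<\infty$, then $\mu$ is the only Gibbs measure with uniformly bounded second moments.

\noindent $(ii)$ If the interaction is bounded, then $\mu$ is the only Gibbs measure. Moreover, for every $k$ there is $C_k$ such that
\begin{equation}\tag*{(WM)}
\sup_{x,\omega,\omega'}\big\|\mu^\omega_{x+\Lambda_L}-\mu^{\omega'}_{x+\Lambda_L}\big\|_{x+\Lambda_n}\le C_k\Big(\frac nL\Big)^k,\qquad1\le n\le L .
\end{equation}
\end{theorem}

\begin{proof}
Let $\partial\Lambda$ be the set of sites within distance $R$ of both $\Lambda$ and its complement. Bounding relative entropy by its symmetrization, we get
$$
H_\Lambda(\mu^\omega_\Lambda|\mu^{\omega'}_\Lambda)\le(\mu_\Lambda^\omega-\mu_\Lambda^{\omega'})\big(I_\Lambda(\cdot,\omega')-I_\Lambda(\cdot,\omega)\big).
$$
Let $\nu$ be Gibbs in $\Lambda$, and integrate with respect to $\nu(d\omega)\mu(d\omega')$. By convexity,
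$$
H_\Lambda(\nu|\mu)\le C\sum_{x\in\partial\Lambda}\big(1+\nu(\phi_x^2)+\mu(\phi_x^2)\big).
$$
For a bounded interaction the bound is simply $C|\partial\Lambda|$. Since $2/(1-\beta_d)=d-1$, and $2>d-1$ when $d\le2$, both uniqueness statements follow from Theorem \ref{th:liouville}.

To prove (WM), fix $\varepsilon\in(0,1)$. We apply Proposition \ref{prop:main} with $\delta=1/4$, $\Delta=x+\Lambda_n$, $r=\lceil\varepsilon n\rceil$, $\Lambda=\Delta^{+r}$ and $\nu=\mu^\omega_\Lambda$. If $d\ge3$ we choose $a$ large in terms of $\varepsilon$. For $n\ge n_\varepsilon$ the lower bound of the proposition exceeds $C|\partial\Lambda|$. Therefore $\|\mu_\Lambda^\omega-\mu\|_\Delta<1/4$ for all $x$ and $\omega$.

The kernel that maps the configuration on $x+\Lambda_{n+r+R}$ to the law of the spins in $x+\Lambda_n$ thus contracts total variation by a factor $1/2$. For large $n$ we have $n+r+R\le(1+2\varepsilon)n$. Composing these kernels gives (WM) with $k=\log2/\log(1+2\varepsilon)$, and $\varepsilon$ is arbitrary.
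\end{proof}

\begin{remark}
Read in the other direction, Theorem \ref{th:unique} concerns every phase transition with bounded interactions. If there is more than one Gibbs measure, then for $d\le2$ none of them has a spectral gap. For $d=3$ none satisfies (O-S) with a superlinear $\Phi$, and for $d\ge4$ none has an index above $\beta_d$.
\end{remark}

\section{Ferromagnets with sub-Gaussian spins}

In this section $U_x(s)=|s|^\alpha$ with $\alpha\in(1,2]$, and $\beta=2(1-1/\alpha)$. The interaction is bounded and ferromagnetic, in the sense that
$$
W_X(\phi\vee\phi')+W_X(\phi\wedge\phi')\le W_X(\phi)+W_X(\phi').
$$
Then $\mu_\Lambda^\omega$ is stochastically increasing in $\omega$ and satisfies the FKG inequality \cite{Preston}. Gibbs measures exist, because one-site marginals are bounded by a multiple of $\mu_\alpha$.

\begin{theorem}\label{th:ferro}
Assume that $\alpha>2(d-1)/(d+1)$, which is no restriction if $d\le3$. The following are equivalent.

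\noindent $(i)$ Some Gibbs measure satisfies {\rm (H$_d$)}.

\noindent $(ii)$ The weak mixing condition {\rm (WM)} holds for every $k$.

\noindent $(iii)$ The Gibbs measure is unique and satisfies {\rm (L-O)}$_\beta$ and {\rm (O-S)}$_\beta$ with $\beta=2(1-1/\alpha)$.

\noindent The implication $(ii)\Rightarrow(iii)$ holds for every $\alpha\in(1,2]$ and every $d$.
\end{theorem}

For $d\ge3$ the condition on $\alpha$ means $\beta>\beta_d$, so $(iii)$ implies $(i)$. Theorem \ref{th:unique} shows that $(i)$ implies $(ii)$. From now on we assume $(ii)$, and $\mu$ is the unique Gibbs measure.

\subsection*{A contracting dynamics}

That weak mixing gives uniform ergodicity for attractive discrete spins is a theorem of Martinelli and Olivieri \cite{MO}. We need a variant, which we obtain from the censoring argument of Peres and Winkler \cite{PW}.

A \emph{layer} is a product of kernels $E_S$ over finite sets $S$ at mutual distances greater than $R$. Fix $\ell$. Let $\Pi$ consist of a sweep, that is $(R+1)^d$ layers of single sites covering $\dZ^d$, followed by $(2\ell+R+1)^d$ layers which together contain every translate of $\Lambda_\ell$, followed by all these layers in reverse order. For $V\subset\dZ^d$, let $\Pi_V$ be obtained by keeping only the sets $S\subset V$. These kernels are symmetric in $\mathbb L_2(\mu)$. They, and all their partial products, propagate dependence over a distance at most $r$, where $\ell\le r\le C\ell^{d+1}$. We write $\osc_xf$ for the oscillation of $f$ in the variable $\phi_x$.

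\begin{lemma}\label{lem:contr}
If $\ell$ is large enough and $x+\Lambda_{3r}\subset V$, then every bounded measurable $f$ satisfies
$$
\osc_x(\Pi_Vf)\le\tfrac12\max_{|y-x|\le r}\osc_yf .
$$
\end{lemma}

\begin{proof}
Two configurations that differ only at $x$ are ordered. Couple their evolutions monotonically up to the last sweep, using the same sample whenever the boundary conditions agree. This gives $X\le X'$, equal outside $x+\Lambda_r$. Let $y\in x+\Lambda_r$ and $u(\phi)=\arctan\phi_y$.

If $h$ is an increasing density, then $E_Sh$ is increasing, and by FKG $(E_Sh)\mu$ is stochastically smaller than $h\mu$. On the finitely many sites that matter, an initial configuration $\omega$ is dominated by $\mu$ conditioned on $\phi\ge\omega$ there. This law has an increasing density. Starting from it, the mean of $u$ can only decrease after the update of $y+\Lambda_\ell$. Hence $\E u(X')\le\sup_\omega\mu^\omega_{y+\Lambda_\ell}(u)$. Likewise $\E u(X)$ is at least the corresponding infimum. By (WM),
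$$
\E[u(X')-u(X)]\le\varepsilon_\ell,
$$
where $\varepsilon_\ell$ decays faster than any power of $\ell$.

The laws of $X_y$ and $X'_y$ are bounded by $C\mu_\alpha$. Truncating at height $\varepsilon_\ell^{-1/4}$, we get $\E\min(1,|X_y'-X_y|)\le C\sqrt{\varepsilon_\ell}$. The one-site laws with boundary conditions $\omega,\omega'$ are within total variation $C\sum_{y}\min(1,|\omega_y-\omega'_y|)$, the sum being over the sites within distance $R$. So if we use maximal couplings in the last sweep, the two outputs coincide except with probability $Cr^d\sqrt{\varepsilon_\ell}$. They always agree outside $x+\Lambda_r$. It remains to choose $\ell$ such that $Cr^{2d}\sqrt{\varepsilon_\ell}\le\frac12$.
\end{proof}

We fix such an $\ell$, on which constants may now depend. Iterating the lemma shows that $\Pi^nf\to\mu(f)$ uniformly and exponentially fast, for every bounded function $f$ of finitely many spins.

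Let $q\in(1,2]$ and $\mathsf B(a,b)=a^q-b^q-qb^{q-1}(a-b)$. For positive bounded $F$ and finite $D$, put
$$
\ent^q_D(F)=\mu(F^q)-\mu\big((E_DF)^q\big)=\mu\big(\mathsf B(F,E_DF)\big).
$$
This increases with $D$. It is the minimum of $\mu(\mathsf B(F,G))$ over positive $G$ that do not depend on the spins in $D$. We use two standard facts \cite{LO,Chafai}: $\mathsf B$ is jointly convex, and $\ent^q$ is subadditive for product measures.

\begin{lemma}\label{lem:key}
Let $D'=D^{+nr}$ and $V\supset D^{+(2n+3)r}$. Then
$$
\ent^q_D(\Pi_V^nF)\le16\,|D'|\,2^{-n}\,\ent^q_{D'}(F).
$$
\end{lemma}

\begin{proof}
Put $T=\Pi_V^n$, $G=E_{D'}F$ and $\varepsilon=|D'|2^{-n}$. Let $\mathsf K=|T-TE_{D'}|$ be the total variation of the signed kernel. We have
$$
|TF-TG|\le\mathsf K|F-G|,\qquad\mathsf KG\le2\,TG,\qquad\mu\mathsf K\le2\varepsilon\mu .
$$
The first two bounds follow from $TE_{D'}F=TE_{D'}G=TG$. For the third, the adjoint of $T-TE_{D'}$ is $T-E_{D'}T$. By Lemma \ref{lem:contr}, the laws $T(\omega,\cdot)$ and $T(\omega',\cdot)$ are within total variation $\varepsilon$ if $\omega=\omega'$ outside $D'$. So each row of the adjoint has total mass at most $2\varepsilon$.

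Consider, for $v\ge0$,
$$
\Psi(v,b)=\mathsf B(b+v,b)=q(q-1)\int_0^v(v-s)(b+s)^{q-2}ds .
$$
It is jointly convex, zero at the origin, increasing in $v$ and nonincreasing in $b$. The integral formula gives $\Psi(2v,b)\le4\Psi(v,b)$, and comparison with the same formula for $a<b$ gives
$$
\Psi(|a-b|,b)\le\mathsf B(a,b)\le4\Psi(|a-b|,b).
$$
The kernel $\mathsf K/2$ is sub-Markov, so Jensen's inequality yields
$$
\mathsf B(TF,TG)\le4\Psi\big(\mathsf K|F-G|,\tfrac12\mathsf KG\big)\le8\,\mathsf K\Psi(|F-G|,G)\le8\,\mathsf K\mathsf B(F,G).
$$
We integrate with respect to $\mu$ and note that $TG$ does not depend on the spins in $D$.
\end{proof}

\subsection*{Proof of $(ii)\Rightarrow(iii)$}

Let $f$ be a bounded Lipschitz function of finitely many spins. We may assume $\inf f>0$. Fix $p\in[1,2)$, and put $q=2/p$ and $F=f^p$. We write $\var_D=\ent_D^2$, and $\cE_D$ for the part of $\cE$ that comes from $D$. No constant below depends on $p$.

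\emph{Step 1: reduction to boxes.} We apply subadditivity to each layer of $\Pi$. If $T$ is a partial product of layers, joint convexity gives $\ent^q_S(TG)\le\ent^q_{S^{+r}}(G)$. Hence
$$
\mu(G^q)-\mu\big((\Pi G)^q\big)\le C\sum_x\ent^q_{x+\Lambda_{2r}}(G).
$$
Take $G=\Pi^nF$, use Lemma \ref{lem:key}, and sum over $n$. This gives
\begin{equation}\label{eq:boxes}
\|f\|_2^2-\|f\|_p^2\le C\sum_{n\ge0}(n+1)^d\,2^{-n}\sum_x\ent^q_{x+\Lambda_{(n+2)r}}(F).
\end{equation}

\emph{Step 2: one box.} We claim that
\begin{equation}\label{eq:box}
\ent^q_D(F)\le C(2-p)^\beta\big(\cE_D(f)+|D|\,\var_D(f)\big).
\end{equation}
Fix $\omega$, take norms with respect to $\mu_D^\omega$, and let $\widetilde f=f-\mu_D^\omega(f)$. By \cite[Theorem 9(i)]{RZ},
$$
\|f\|_2^2-\|f\|_p^2\le\|\widetilde f\|_2^2-\|\widetilde f\|_p^2+(2-p)\|\widetilde f\|_2^2 .
$$
The density $\rho$ of $\mu_D^\omega$ with respect to $\mu_\alpha^{\otimes D}$ satisfies $|\log\rho|+|\nabla\log\rho|^2\le C|D|$. The function $h=\widetilde f\sqrt\rho$ has norm $\|\widetilde f\|_2$ in $\mathbb L_2(\mu_\alpha^{\otimes D})$, and
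$$
\|\widetilde f\|_p^2\ge e^{-C|D|(2-p)}\|h\|^2_{\mathbb L_p(\mu_\alpha^{\otimes D})}\ge\|h\|^2_{\mathbb L_p(\mu_\alpha^{\otimes D})}-C|D|(2-p)\|\widetilde f\|_2^2 .
$$
The measure $\mu_\alpha^{\otimes D}$ satisfies (L-O)$_\beta$ with a constant independent of $D$ \cite{LO}. We apply this to $h$ and integrate in $\omega$ to get \eqref{eq:box}.

\emph{Step 3: local variances.} Let $v_k=\sum_x\var_{x+\Lambda_k}(f)$. For $D=x+\Lambda_k$ and $V=D^{+(2k+3)r}$, the operator $T=\Pi_V^k$ is a product of at most $Ck^{d+1}$ projections $E_S$, with $S\subset V$ of bounded size. Each $\mu_S^\omega$ satisfies a Poincar\'e inequality with a uniform constant, so $\|f-Tf\|_2^2\le Ck^{2d+2}\cE_V(f)$. Also
$$
\var_D(f)\le2\|f-Tf\|_2^2+2\var_D(Tf).
$$
Lemma \ref{lem:key} with $q=2$ and summation over $x$ give
$$
v_k\le Ck^{3d+2}\,\cE(f)+Ck^d\,2^{-k}\,v_{(r+1)k}.
$$
For our fixed $f$ we have $v_k=O(k^d)$, so $M=\sup_{k\ge k_0}k^{-3d-2}v_k$ is finite. If $k_0$ is large, independently of $f$, the recursion gives $M\le C\cE(f)+M/2$. Since $v_k$ increases with $k$, we obtain $v_k\le Ck^{3d+2}\cE(f)$ for all $k\ge1$.

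Inserting this and \eqref{eq:box} into \eqref{eq:boxes} proves (L-O)$_\beta$. Then (O-S)$_\beta$ follows from \cite[Corollary 5]{RZ}, applied to the finite dimensional marginals. \qed

\section{Appendix: small sets and tails}

\begin{lemma}\label{lem:fk}
Let $\beta\in[0,1)$ and let $\mu$ satisfy {\rm (O-S)}$_\beta$. Then $m=\mu\otimes\varpi$ satisfies a Poincar\'e inequality and \eqref{eq:fk}. Under {\rm (O-S)}$_{\beta+}$, every $a>0$ is admissible for a suitable $s_0$.
\end{lemma}

\begin{proof}
The norm $\|\cdot\|_\Phi$ dominates a multiple of the $\mathbb L_1$ norm. So $\mu$ satisfies a Poincar\'e inequality, and so does $m$.

Suppose $\mu(f\ne0)\le s\le\frac12$. Then $\mu(f)^2\le\var_\mu(f)$, and (O-S) gives $\|f^2\|_\Phi\le C\cE(f)$. By Jensen's inequality, $\mu(f^2)\le s\Phi^{-1}(1/s)\|f^2\|_\Phi$. If $\Phi\ge b\,\Phi_\beta$ near infinity, then $s\Phi^{-1}(1/s)\le2/(b\log^\beta(1/s))$ for small $s$. This proves \eqref{eq:fk} for $\mu$, with $a=b/(2C)$.

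Now let $m(f\ne0)\le s$, and let $\mathcal B$ be the set of $w$ for which $\mu(f(\cdot,w)\ne0)>\sqrt s$. Then $\varpi(\mathcal B)\le\sqrt s$. For $w\notin\mathcal B$ we use the inequality just proved, with $\sqrt s$ in place of $s$. For the remaining part put $h(w)^2=\mu(f(\cdot,w)^2)$. The entropy inequality and the Gaussian logarithmic Sobolev inequality give
$$
\tfrac12\log(1/s)\int_{\mathcal B}h^2\,d\varpi\le2\,m(|\nabla_wf|^2)+m(f^2)\log2 .
$$
Since $\beta<1$, adding the two parts gives \eqref{eq:fk} for $m$, with $a/4$ in place of $a$ and a smaller $s_0$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $m$ satisfy a Poincar\'e inequality and \eqref{eq:fk}, and let $\theta,c\in(0,1]$. There is $n_0=n_0(\theta,\beta,a,s_0,C_P)$ with the following property. If $n\ge n_0$ is an integer and $f\ge0$ is a bounded Sobolev function with $m(f>0)\le e^{-\theta}$ and $m(e^{c|\nabla f|^2})\le e^n$, then
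$$
m\Big(f>\frac{C}{\sqrt{ca}}\;n^{(3-\beta)/2}\Big)\le e^{-n},
$$
where $C$ is universal.
\end{lemma}

\begin{proof}
Put $s_k=e^{-\theta-k}$ for $0\le k\le n$. Functions $h$ supported on a set of measure at most $s_k$ satisfy $m(|\nabla h|^2)\ge\lambda_km(h^2)$. Here $\lambda_k=a(\theta+k)^\beta$ if $s_k\le s_0$, and $\lambda_k=(1-e^{-\theta})/C_P$ otherwise.

Suppose $m(f>u)\le s_k$ with $k<n$. By Jensen's inequality, $\int_{\{f>u\}}|\nabla f|^2dm\le2ns_k/c$. Taking $h=\min\{(f-u)_+,t\}$, we get
$$
t^2\,m(f>u+t)\le\frac{2ns_k}{c\lambda_k}.
$$
Thus $m(f>u+t_k)\le s_{k+1}$ for $t_k=\sqrt{2en/(c\lambda_k)}$. Start from $u=0$ and iterate $n$ times. For large $n$, $\sum_{k<n}t_k\le C(ca)^{-1/2}n^{(3-\beta)/2}$.
\end{proof}

\end{document}
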